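\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\cn}{\textnormal{\textsc{n}}}
\newcommand{\cs}{\textnormal{\textsc{s}}}
\newcommand{\ce}{\textnormal{\textsc{e}}}
\newcommand{\cw}{\textnormal{\textsc{w}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}

\title[Wilson loop expectations for compact Lie groups]{Explicit formulas for Wilson loop expectations\\ for all compact connected Lie groups}
\author{Claude}
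\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T13, 17B10, 05E10}
\keywords{Yang--Mills holonomy process, Wilson loop, spin network, minuscule representation, exchange matrix, extremal projector, non-orientable surface}

\begin{document}

\begin{abstract}
We compute the expectation of every spin network, and in particular of every product of Wilson loops in arbitrary representations, under the two-dimensional Yang--Mills measure. The structure group is any compact connected Lie group, and the surface is any compact surface, orientable or not, with any boundary conditions. The result is a sum over highest weights attached to the faces, with explicit local operators that act only on the representations carried by the loops.

For loops carrying minuscule representations, we evaluate the weight of each crossing in closed form, uniformly in the root system, as a sum over sets of strongly orthogonal roots. L\'evy's formula is the case of the defining representation of the unitary group on an oriented surface. We also give a closed form for the odd orthogonal groups, and show that scalar local weights exist exactly when the representation has no multiple weight.
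\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The two-dimensional Yang--Mills holonomy process assigns a random element of a compact Lie group $G$ to each loop on a surface. The subject of this paper is the exact computation of its Wilson loop expectations, that is, of the expectations of products of characters of these random elements.

\subsection*{Wilson loops and face models}
The Driver--Sengupta formula \cite{Driver,Sengupta,LevyMHF} writes a Wilson loop expectation as an integral over finitely many copies of $G$. Witten \cite[Section 2.5]{Witten} observed that expanding it in characters produces a face model. Each face cut out by the loops receives an irreducible representation, and each crossing contributes a $6j$-symbol of $G$. This identifies the local weights, but does not evaluate them.

L\'evy \cite{Levy} recently carried out the evaluation for $G=\mathrm U(N)$, for loops in the defining representation with transverse double points on an oriented surface. The weight of a crossing is then the sine or the cosine of an explicit angle. Dahlqvist \cite{Dahlqvist} gave a second proof, and used the formula to establish the large $N$ limit in higher genus. For general $G$, the state sums of Iraso and Mnev \cite{IrasoMnev} and of Lemoine and Nohra \cite{LemoineNohra} leave their coefficients in the form of $6j$-symbols or of integrals. Lemoine \cite{Lemoine} develops local expansions for $\mathrm U(N)$ on lattices, and lists what an extension to the other classical groups would require.

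\subsection*{Results}
Theorem \ref{thm:general} removes the restrictions of \cite{Levy} on the group, on the representations, on the surface and on the way the loops meet. It applies to all spin networks. Its local operators involve no integral, no Clebsch--Gordan coefficient and no matrix inversion. Their size does not depend on the highest weights of the faces, and they are valid up to the walls of the Weyl chamber.

Theorem \ref{thm:minuscule} is purely combinatorial. When the loops carry minuscule representations, not necessarily the same one, it gives the weight of each crossing, sign included, as a rational number read off the root system. This covers all exterior powers for the unitary groups, the defining representations of $\mathrm{Sp}(n)$ and $\mathrm{SO}(2n)$, all spin and half-spin representations, and the representations of dimensions $27$ and $56$ of $E_6$ and $E_7$.

The remaining classical family, $\mathrm{SO}(2n+1)$, is treated in Proposition \ref{prop:odd}. Proposition \ref{prop:scalar} shows that the operators of Theorem \ref{thm:general} cannot be replaced by numbers as soon as the representation has a multiple weight.

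\subsection*{Origin of the tools}
Schur--Weyl duality, on which \cite{Levy} rests, is replaced here by highest weight theory. The proof of Theorem \ref{thm:general} combines two known tools, of which we prove the versions that we need. One is the fusion operator of Etingof and Varchenko \cite{EVexchange}, with the recursion of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}. The other is the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, whose relation to tensor products is studied by Khoroshkin \cite{Khoroshkin} and Mudrov \cite{Mudrov}.

Theorem \ref{thm:minuscule} amounts to a closed formula for the exchange matrix \cite{EVexchange} of any two minuscule representations. Such formulas are known for the defining representations of the classical groups \cite{JMO,Nazarov}. To our knowledge the general one is new. Its proof uses the dynamical Weyl group \cite{TV,EVweyl}, and a recursion on residues in the spirit of Korepin and Izergin \cite{Korepin,Izergin}.

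\subsection*{Structure of the paper}
Section \ref{sec:statement} sets up the notation and states the two theorems. Steps 1 to 3 prove the first, and Steps 4 to 7 prove the second. The last section discusses scalar weights in general, the odd orthogonal groups, and the unitary group.

\setcounter{section}{18}
\renewcommand{\thesection}{\Alph{section}}
\section{Statement of the main results}\label{sec:statement}

\subsection{The group}
Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra. Representations are finite-dimensional and unitary. We fix a maximal torus, with roots $\Delta$, positive roots $\Delta^+$, half-sum of positive roots $\rho$, Weyl group $W$ and longest element $w_0$. For $x$ in the Euclidean space spanned by the weights, we write
\[
x_\alpha=\langle x,\alpha^\vee\rangle=\frac{2(x,\alpha)}{|\alpha|^2}\qquad\text{and}\qquad c_x=(x,x+2\rho).
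\]
For a dominant weight $\lambda$, let $M_\lambda$ be the irreducible representation with highest weight $\lambda$. It has a unit highest weight vector $m_\lambda$, dimension $d_\lambda$, character $\chi_\lambda$ and Frobenius--Schur indicator $\iota_\lambda\in\{0,\pm1\}$. Its dual has highest weight $\lambda^*=-w_0\lambda$. The subspace of weight $\nu$ of a representation $V$ is denoted by $V[\nu]$.

For $\alpha\in\Delta^+$, choose root vectors $X_\alpha$ and $Y_\alpha=X_\alpha^*$, of weights $\alpha$ and $-\alpha$, such that $[X_\alpha,Y_\alpha]$ acts on $V[\nu]$ by $\nu_\alpha$. The Casimir operator acts on $M_\lambda$ by $c_\lambda$, and on $V[\nu]$ by
\begin{equation}\label{eq:casimir}
c_\nu+\sum_{\alpha\in\Delta^+}|\alpha|^2\,Y_\alpha X_\alpha .
\end{equation}

For $\alpha$ simple, the elements $\dot s_\alpha=e^{Y_\alpha}e^{-X_\alpha}e^{Y_\alpha}$ of $G$ satisfy the braid relations \cite{Tits}. Reduced words therefore define a lift $\dot w$ of each $w\in W$. One has $\dot w_0^2m_\lambda=\sigma_\lambda m_\lambda$, where $\sigma_\lambda=(-1)^{\sum_{\alpha>0}\lambda_\alpha}$.

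\subsection{Graphs and spin networks}
Let $\Sigma$ be a compact connected surface with a measure of area. Each boundary component is either free, or constrained to have its holonomy in a given conjugacy class. We denote by $\mathbf E$ the expectation for the Yang--Mills holonomy field of \cite{LevyMHF} with these boundary conditions, and by $Z$ its partition function.

Consider a finite graph, with piecewise smooth oriented edges and no isolated vertex, embedded in the interior of $\Sigma$. Let $\sV$, $\sE$ and $\sF$ be its sets of vertices, edges and faces. The faces need not be disks. Cutting $\Sigma$ along the graph turns a face $F$ into a compact surface $\bar F$, of area $|F|$ and Euler characteristic $\mathsf e_F$. We set $\mathsf k_F=0$ if $\bar F$ is orientable, and otherwise let $\mathsf k_F$ be its number of cross-caps.

Colour each edge $e$ by a representation $V_e$. For a half-edge $h$ of $e$, set $V_h=V_e$ if $h$ is the terminal half, and $V_h=V_e^*$ if it is the initial half. At each vertex $v$, choose an invariant linear form $T_v$ on the tensor product of the spaces $V_h$ of the incident half-edges. Since $\End V_e=V_e\otimes V_e^*$, we can define a function on $G^\sE$ by
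\[
f(g)=\Big(\bigotimes_{v\in\sV}T_v\Big)\Big(\bigotimes_{e\in\sE}g_e|_{V_e}\Big).
\]
It is called a \emph{spin network}, and $\mathbf E[f]$ denotes the expectation of its value on the holonomies of the edges. Spin networks span a dense subspace of the continuous gauge-invariant functions \cite{Baez}.

Every product of Wilson loops traced in the graph is a spin network. Indeed, one takes for $V_e$ a tensor product with one factor for each passage of a loop through $e$, dualised if the passage is backwards, and for $T_v$ the product of the pairings that join consecutive passages.

\subsection{Configurations of highest weights}
We orient a neighbourhood of each vertex. We also orient the boundary circles of each $\bar F$. If $\bar F$ is orientable we use the orientations induced by one orientation of $\bar F$, and otherwise we choose them arbitrarily. For a constrained component $C$ of $\partial\Sigma$, let $z_C\in G$ represent the class prescribed for this orientation of $C$.

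A \emph{corner} is a sector between consecutive half-edges at a vertex. It is \emph{direct} if the boundary circle running through it has the face on its left, for the orientation chosen at the vertex, and \emph{reversed} otherwise. An edge is \emph{twisted} if the orientations at its two ends disagree when transported along it. When $\Sigma$ is oriented we use its orientation everywhere, so that no corner is reversed and no edge is twisted.

A \emph{configuration} $\Lambda=(\lambda_F)_{F\in\sF}$ is a family of dominant weights such that $\lambda_F=0$ whenever $F$ contains a free boundary component. A corner of $F$ is labelled $\lambda_F$ if it is direct, and $\lambda_F^*$ if it is reversed. We denote by $\lambda_e$ and $\mu_e$ the labels on the left and on the right of $e$ at its initial vertex. At a vertex $v$ of degree $n$, we list the half-edges counterclockwise as $h_1,\dots,h_n$, and the labels as $\lambda_{v,0},\dots,\lambda_{v,n}=\lambda_{v,0}$, so that $h_i$ lies between $\lambda_{v,i-1}$ and $\lambda_{v,i}$.

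The sign $\sigma(\Lambda)$ is the product of one factor $\sigma_{\lambda_F}$ for each side of a twisted edge whose corner at the initial vertex is reversed, $F$ being the face on that side. The weight of a face is, with $0^0=1$,
\[
Z_F(\lambda)=e^{-\frac12|F|c_\lambda}\ \iota_\lambda^{\mathsf k_F}\,d_\lambda^{\mathsf e_F}\prod_{C\subset F\text{ constrained}}\chi_\lambda(z_C).
\]

\subsection{The general formula}
We need one operator for corners and one for edges. For a dominant weight $\mu$, define on any tensor product $U\otimes V$
\begin{equation}\label{eq:defJ}
\mathcal J_\mu=\sum_{k\geq0}\ \sum_{\alpha_1,\dots,\alpha_k\in\Delta^+}\ \prod_{j=1}^k\frac{-|\alpha_j|^2}{c_\mu-c_{\mu-\alpha_1-\dots-\alpha_j}}\ \ Y_{\alpha_k}\cdots Y_{\alpha_1}\otimes X_{\alpha_k}\cdots X_{\alpha_1},
\end{equation}
where the sum is restricted to the sequences for which all denominators are positive. Only finitely many terms act non-trivially. At a vertex $v$ of degree $n$, set $\mathcal J_v=\mathcal J^{(n-1)}\cdots\mathcal J^{(1)}$, where $\mathcal J^{(i)}$ is $\mathcal J_{\lambda_{v,i}}$ acting on $(V_{h_1}\otimes\dots\otimes V_{h_i})\otimes V_{h_{i+1}}$.

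Fix a reduced word $w_0=s_1\cdots s_r$. Let $\beta_j$ be the image by $s_1\cdots s_{j-1}$ of the simple root of $s_j$, so that $\Delta^+=\{\beta_1,\dots,\beta_r\}$. For $\mu$ dominant, set
\begin{equation}\label{eq:defp}
p(\mu)=p_{\beta_r}\big((\mu+\rho)_{\beta_r}\big)\cdots p_{\beta_1}\big((\mu+\rho)_{\beta_1}\big),
\qquad
p_\beta(t)=\sum_{k\geq0}\frac{(-1)^k\,Y_\beta^kX_\beta^k}{k!\,(t+1)\cdots(t+k)}.
\end{equation}
Let $P(\lambda,\mu)\in\End V$ act as $p(\mu)$ on $V[\mu-\lambda]$, and as $0$ on the other weight spaces. On $V_e$, set $P_e=P(\lambda_e,\mu_e)$ if $e$ is not twisted, and $P_e=\dot w_0P(\lambda_e,\mu_e)$ if it is.

\begin{theorem}\label{thm:general}
For every compact connected Lie group, every compact connected surface with any boundary conditions, and every spin network $f$,
\begin{equation}\label{eq:sum}
Z\,\mathbf E[f]=\sum_\Lambda\ \prod_{F\in\sF}Z_F(\lambda_F)\ I(\Lambda),
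\end{equation}
where the sum converges absolutely and
\begin{equation}\label{eq:general}
I(\Lambda)=\sigma(\Lambda)\ \frac{\prod_{v\in\sV}d_{\lambda_{v,0}}}{\prod_{e\in\sE}d_{\mu_e}}\ \Big(\bigotimes_{v\in\sV}T_v\circ\mathcal J_v\Big)\Big(\bigotimes_{e\in\sE}P_e\Big).
\end{equation}
\end{theorem}

\subsection{The closed formula for minuscule representations}
An irreducible representation is \emph{minuscule} if its weights form one orbit of $W$. Its weights $a$ are then simple, and satisfy $a_\alpha\in\{-1,0,1\}$ for every root $\alpha$.

A \emph{loop configuration} is a finite family of immersed oriented loops whose only multiple points are transverse double points, called \emph{crossings}. It defines a graph, once a vertex of degree $2$ has been put on each loop without crossing. Suppose that each loop is coloured by a minuscule representation. We call $\Lambda$ \emph{balanced} if $\mu_e-\lambda_e$ is a weight of $V_e$ for every edge $e$. We then let $\mathsf n_e$ be the number of $\alpha\in\Delta^+$ such that $(\mu_e-\lambda_e)_\alpha=-1$.

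As in \cite{Levy}, the corners at a crossing are named $\cn,\cw,\cs,\ce$ counterclockwise, with $\cn$ between the outgoing edges. Let $U$ be the colour of the strand that enters between $\cw$ and $\cs$, and $V$ the colour of the other strand. Set
\begin{equation}\label{eq:abab}
a=\lambda_\cs-\lambda_\cw,\quad b=\lambda_\ce-\lambda_\cs,\quad a'=\lambda_\ce-\lambda_\cn,\quad b'=\lambda_\cn-\lambda_\cw,\quad\gamma=\lambda_\cs-\lambda_\cn .
\end{equation}
If $\Lambda$ is balanced, then $a,a'$ are weights of $U$, $b,b'$ are weights of $V$, and $\gamma=a-a'=b'-b$. Let
\[
D(a,b)=\{\alpha\in\Delta: a_\alpha=1,\ b_\alpha=-1\},\qquad D^+(a,b)=D(a,b)\cap\Delta^+,
\]
and define
\begin{equation}\label{eq:defPi}
\Pi_{ab}^{a'b'}(x)=\prod_{\alpha\in D^+(a,b)}\Big(-1-\frac1{x_\alpha}\Big)\prod_{\alpha\in D^+(a',b')}\Big(-1+\frac1{x_\alpha}\Big).
\end{equation}

Two roots are \emph{strongly orthogonal} if they are orthogonal and their sum is not a root. A \emph{frame} of $\gamma$ is a set of pairwise strongly orthogonal roots with sum $\gamma$. For distinct elements $\beta,\beta'$ of a frame, set
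\[
N_\beta=\{\delta\in\Delta:\langle\beta,\delta^\vee\rangle=2\},\qquad
N_{\beta\beta'}=\{\delta\in\Delta:\langle\beta,\delta^\vee\rangle=\langle\beta',\delta^\vee\rangle=1\},
\]
\[
\theta_\beta(x)=\frac1{2x_\beta+1}\Big(1+\prod_{\delta\in N_\beta}\frac{x_\delta}{x_\delta+1}\Big),\qquad
\theta_{\beta\beta'}(x)=\prod_{\delta\in N_{\beta\beta'}}\frac{x_\delta}{x_\delta-x_\beta}.
\]
We shall see that $\theta_{\beta\beta'}=\theta_{\beta'\beta}$. Finally, define
\begin{equation}\label{eq:defTheta}
\Theta_\gamma(x)=\sum_{B\text{ frame of }\gamma}\ \prod_{\beta\in B}\theta_\beta(x)\prod_{\{\beta,\beta'\}\subset B}\theta_{\beta\beta'}(x).
\end{equation}

\begin{theorem}\label{thm:minuscule}
Let $f$ be the product of the Wilson loops of a loop configuration coloured by minuscule representations. Then, in \eqref{eq:sum}, $I(\Lambda)=0$ unless $\Lambda$ is balanced, in which case
\begin{equation}\label{eq:minuscule}
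I(\Lambda)=\sigma(\Lambda)\prod_{e\text{ twisted}}(-1)^{\mathsf n_e}\ \prod_{\text{crossings}}\frac{\Pi_{ab}^{a'b'}(\lambda_\cw+\rho)\ \Theta_\gamma(\lambda_\cw+\rho)}{d_{\lambda_\cn}}.
\end{equation}
None of the denominators in \eqref{eq:defPi} and \eqref{eq:defTheta} vanishes at $x=\lambda_\cw+\rho$.
\end{theorem}

Here are some comments on this formula.
\begin{itemize}
\item On an oriented surface, the first two factors are equal to $1$.
\item The only frame of $0$ is empty, so $\Theta_0=1$. If $\gamma$ is a root, then $\Theta_\gamma=\theta_\gamma$.
\item If $\Delta$ is simply laced, or if $\beta$ is short, then $N_\beta=\{\beta\}$ and $\theta_\beta=1/(x_\beta+1)$.
\item The weight of each crossing is a rational number. For $\mathrm U(N)$, the rationality of the product of the weights is proved in \cite{Levy} by a separate global argument.
\end{itemize}

\setcounter{section}{0}
\renewcommand{\thesection}{\arabic{section}}

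\section{Step 1 --- Expansion in characters}

This step is standard. We follow \cite[Sections 1 and 2]{Levy}, adding cross-caps; see also \cite[Theorem 1.4]{LemoineNohra}. The holonomy of a path $e_1^{\pm1}\cdots e_k^{\pm1}$ is $g_{e_k}^{\pm1}\cdots g_{e_1}^{\pm1}$. From now on we \emph{define}
\begin{equation}\label{eq:defI}
I(\Lambda)=\int_{G^\sE}f(g)\prod_{F\in\sF}\prod_{\ell}\chi_{\lambda_F}(g_\ell)\dd g,
\end{equation}
where $\ell$ runs over the boundary circles of $\bar F$ that come from the graph, and $g_\ell$ is the holonomy of $\ell$.

\begin{proposition}\label{prop:expansion}
With this definition of $I(\Lambda)$, the equality \eqref{eq:sum} holds and the sum converges absolutely.
\end{proposition}

\begin{proof}
Cover $\partial\Sigma$ by edges, and add edges that cut each $\bar F$ into a single disk in the standard way. The boundary word of this disk is a product of commutators, or of $\mathsf k_F$ squares if $\bar F$ is not orientable, followed by one conjugate of each boundary circle. In the non-orientable case this can be arranged for any orientations of the circles.

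By the Driver--Sengupta formula, in the generality of \cite{LevyMHF}, $Z\,\mathbf E[f]$ is the integral of $f$ times one heat kernel $\sum_\lambda e^{-|F|c_\lambda/2}d_\lambda\chi_\lambda$ for each disk, evaluated at its boundary word. The variables are Haar distributed, except that each constrained boundary holonomy is uniform in its class. The series converge absolutely and uniformly. We integrate over the added variables using
\[
\int\chi_\lambda([u,v]y)\dd u\dd v=\frac{\chi_\lambda(y)}{d_\lambda^2},\quad
\int\chi_\lambda(u^2y)\dd u=\frac{\iota_\lambda\chi_\lambda(y)}{d_\lambda},\quad
\int\chi_\lambda(yuzu^{-1})\dd u=\frac{\chi_\lambda(y)\chi_\lambda(z)}{d_\lambda}.
\]
A free boundary component contributes $\int\chi_\lambda=\delta_{\lambda,0}$. What remains of the heat kernel of $F$ is $\sum_\lambda Z_F(\lambda)\prod_\ell\chi_\lambda(g_\ell)$, restricted to $\lambda=0$ if $F$ contains a free component. Since $d_\lambda$ grows polynomially, these series also converge absolutely and uniformly.
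\end{proof}

\section{Step 2 --- Integration along the edges}

\subsection{Intertwiners and their leading coefficients}
For a vector $m$ in a Hilbert space, let $m^*$ be the linear form given by the inner product with $m$. The \emph{leading coefficient} of an intertwiner $\Phi:M_\mu\to M_\lambda\otimes V$ is
\[
[\Phi]=(m_\lambda^*\otimes1)\,\Phi m_\mu\ \in V[\mu-\lambda].
\]
Since $m_\lambda^*Y_\alpha=0$, the map $(m_\lambda^*\otimes1)\Phi:M_\mu\to V$ commutes with every $Y_\alpha$. If $[\Phi]=0$, this map therefore vanishes, and so does $\Phi$, because the orbit of $m_\lambda$ spans $M_\lambda$. Thus $\Phi\mapsto[\Phi]$ is injective.

We attach two further intertwiners to $\Phi$. The first is the adjoint $\Phi^*:M_\lambda\otimes V\to M_\mu$, which we denote by $\Phi^\dagger$ when it is viewed as a map $M_\lambda\to M_\mu\otimes V^*$.

For the second, let $Q_\lambda$ be the invariant bilinear pairing of $M_\lambda$ with $M_{\lambda^*}$ such that $Q_\lambda(\dot w_0m_\lambda,m_{\lambda^*})=1$. By invariance $Q_\lambda(m_\lambda,\dot w_0m_{\lambda^*})=\sigma_\lambda$, so that
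\begin{equation}\label{eq:pairing}
Q_{\lambda^*}(y,z)=\sigma_\lambda Q_\lambda(z,y).
\end{equation}
The transpose $\Phi^t:M_{\lambda^*}\to M_{\mu^*}\otimes V$ is defined by the equality $Q_\mu(z,\Phi^ty)=Q_\lambda(\Phi z,y)$ in $V$. We have
\begin{equation}\label{eq:leading}
[\Phi^\dagger]=[\Phi]^*\qquad\text{and}\qquad[\Phi^t]=\dot w_0[\Phi].
\end{equation}
The first equality is immediate. For the second, take $z=\dot w_0m_\mu$ and $y=m_{\lambda^*}$, and note that $Q_\lambda(\cdot,m_{\lambda^*})=(\dot w_0m_\lambda)^*$.

\subsection{The integral as a product of traces}
For each edge $e$, choose a basis $\mathcal B_e$ of $\Hom_G(M_{\mu_e},M_{\lambda_e}\otimes V_e)$ made of isometries with orthogonal images. Given $\Phi_e\in\mathcal B_e$, set $\Phi_h=\Phi_e^\dagger$ for the initial half $h$ of $e$. For the terminal half, set $\Phi_h=\Phi_e$ if $e$ is not twisted, and $\Phi_h=\Phi_e^t$ if it is. Around a vertex $v$, the intertwiner $\Phi_{h_i}$ maps $M_{\lambda_{v,i}}$ to $M_{\lambda_{v,i-1}}\otimes V_{h_i}$. We omit identity factors when composing such maps.

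\begin{proposition}\label{prop:traces}
For every configuration $\Lambda$,
\[
I(\Lambda)=\sigma(\Lambda)\prod_{e\in\sE}d_{\mu_e}^{-1}\sum_{(\Phi_e)\in\prod_e\mathcal B_e}\ \prod_{v\in\sV}\Tr_{M_{\lambda_{v,0}}}\big((1\otimes T_v)\,\Phi_{h_1}\cdots\Phi_{h_n}\big).
\]
\end{proposition}

\begin{proof}
Write each character in \eqref{eq:defI} as a contraction along a closed strand, with one matrix for each side of an edge and one contraction for each corner. The action of $g$ on a dual space is the transpose of the action of $g^{-1}$. At a reversed corner of $F$ we may therefore read the strand backwards, as carrying $M_{\lambda_F^*}$, paired with $M_{\lambda_F}$ by $Q_{\lambda_F}$. Now, at every corner, the strand has the face on its left and carries the representation given by the label.

Seen from the initial vertex of $e$, the variable $g=g_e$ occurs three times. It acts as $g$ on $M_{\lambda_e}$ and on $V_e$, and as $g^{-1}$ on $M_{\mu_e}$. By Schur orthogonality, for $y\in M_{\lambda_e}\otimes V_e$ and $z\in M_{\mu_e}$,
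\[
\int_Ggy\otimes g^{-1}z\dd g=\frac1{d_{\mu_e}}\sum_{\Phi\in\mathcal B_e}\Phi z\otimes\Phi^*y .
\]
The integration thus cuts the three strands, and leaves $\Phi^*$ at the initial end and $\Phi$ at the terminal end.

If $e$ is twisted, the two side strands are read in the opposite direction at the terminal end, and this transposes $\Phi$. On a side whose initial corner is direct, the pairing $Q_{\lambda_F}$ is the one used to define $\Phi^t$. On a side whose initial corner is reversed, it differs from that one by $\sigma_{\lambda_F}$, according to \eqref{eq:pairing}. These signs multiply to $\sigma(\Lambda)$.

Once all edges are cut, the side strands form one clockwise circuit around each vertex, which gives the stated trace.
\end{proof}

At a crossing of a loop configuration, let $\Psi_\cs:M_{\lambda_\ce}\to M_{\lambda_\cw}\otimes U\otimes V$ be the composition of the intertwiners $\Phi_h$ of the two incoming half-edges. Let $\Psi_\cn:M_{\lambda_\ce}\to M_{\lambda_\cw}\otimes V\otimes U$ be the composition of the intertwiners $\Phi_e$ of the two outgoing edges. If $\tau$ exchanges $U$ and $V$, the trace attached to the crossing is
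\begin{equation}\label{eq:crossing}
\Tr_{M_{\lambda_\ce}}(\Psi_\cn^*\,\tau\,\Psi_\cs).
\end{equation}

\section{Step 3 --- Elimination of the representations of the faces}

We now express Proposition \ref{prop:traces} in terms of leading coefficients only.

\subsection{Corners}
The next lemma is the recursion of \cite{ABRR}, written for finite-dimensional modules.

\begin{lemma}\label{lem:corner}
If $\Phi_1:M_\mu\to M_\lambda\otimes U$ and $\Phi_2:M_\xi\to M_\mu\otimes V$ are intertwiners, then $[\Phi_1\Phi_2]=\mathcal J_\mu([\Phi_1]\otimes[\Phi_2])$.
\end{lemma}

\begin{proof}
Let $A=(m_\lambda^*\otimes1)\Phi_1$ and $z=\Phi_2m_\xi$. Let $q_\kappa$ be the projection of $M_\mu$ onto $M_\mu[\mu-\kappa]$, and set $y_\kappa=(Aq_\kappa\otimes1)z$. Then $[\Phi_1\Phi_2]=\sum_\kappa y_\kappa$ and $y_0=[\Phi_1]\otimes[\Phi_2]$. By \eqref{eq:casimir},
\[
(c_\mu-c_{\mu-\kappa})\,q_\kappa=\sum_{\alpha\in\Delta^+}|\alpha|^2\,Y_\alpha q_{\kappa-\alpha}X_\alpha .
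\]
We have $AY_\alpha=Y_\alpha A$. Since $z$ is a highest weight vector, we also have $(X_\alpha\otimes1)z=-(1\otimes X_\alpha)z$. Hence
\[
(c_\mu-c_{\mu-\kappa})\,y_\kappa=-\sum_{\alpha\in\Delta^+}|\alpha|^2\,(Y_\alpha\otimes X_\alpha)\,y_{\kappa-\alpha}.
\]
Let $\kappa\neq0$. If $c_\mu>c_{\mu-\kappa}$, this determines $y_\kappa$. Otherwise $y_\kappa=0$, because every weight $\nu\neq\mu$ of $M_\mu$ satisfies $c_\nu<c_\mu$. Induction on the height of $\kappa$ yields \eqref{eq:defJ}.
\end{proof}

\subsection{Edges}
We use the following theorem of Asherova, Smirnov and Tolstoy \cite{AST}; see also \cite[Section 3]{Molev}. \emph{If $\mu$ is dominant and $M$ is a finite-dimensional representation, then $p(\mu)$ acts on $M[\mu]$ as the projection onto the highest weight vectors along $\sum_{\alpha>0}Y_\alpha M[\mu+\alpha]$.} In a unitary representation, this projection is orthogonal. Statements closely related to the next lemma can be found in \cite{Khoroshkin,Mudrov}.

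\begin{lemma}\label{lem:edge}
Let $\mathcal B$ be a basis of $\Hom_G(M_\mu,M_\lambda\otimes V)$ made of isometries with orthogonal images. Then $\sum_{\Phi\in\mathcal B}[\Phi]\otimes[\Phi]^*=P(\lambda,\mu)$.
\end{lemma}

\begin{proof}
The vectors $\Phi m_\mu$ form an orthonormal basis of the highest weight vectors of weight $\mu$ in $M_\lambda\otimes V$. The left-hand side therefore sends $y\in V[\mu-\lambda]$ to $(m_\lambda^*\otimes1)\,p(\mu)(m_\lambda\otimes y)$, and kills the other weight spaces.

Expand the action of $p_{\beta_j}$ on $M_\lambda\otimes V$ as a sum of terms whose first tensor factor is a monomial $A_j=Y_{\beta_j}^kX_{\beta_j}^l$. The terms in which every $A_j$ equals $1$ add up to $p(\mu)y$. It remains to show that $m_\lambda^*A_r\cdots A_1m_\lambda\neq0$ forces all the $A_j$ to be $1$.

Let $\mathfrak b_j$ be the Borel subalgebra of the positive system
\[
\Delta_j=s_1\cdots s_j\Delta^+=\{-\beta_1,\dots,-\beta_j,\beta_{j+1},\dots,\beta_r\},
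\]
and let $\mathfrak b_j^-$ be the opposite one. Let $K_j$ and $K_j^-$ be the submodules that they generate from $m_\lambda$. The space $\mathfrak b_{j-1}+\mathfrak b_j=\mathfrak b_j\oplus\C X_{\beta_j}$ is a parabolic subalgebra, and $X_{\beta_j}m_\lambda=0$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule that it generates from $m_\lambda$ is $K_j$. So $K_j$ contains $K_{j-1}$, and is stable under $X_{\beta_j}$ and $Y_{\beta_j}$. In the same way, $K_{j-1}^-$ contains $K_j^-$ and is stable under these two operators. Consequently
\[
A_j\cdots A_1m_\lambda\in K_j\qquad\text{and}\qquad A_{j+1}^*\cdots A_r^*m_\lambda\in K_j^- .
\]
These two weight vectors are not orthogonal, so they have the same weight. That weight lies in both $\lambda+\mathbb N\Delta_j$ and $\lambda-\mathbb N\Delta_j$, hence is $\lambda$. Thus $A_j\cdots A_1m_\lambda$ is a non-zero multiple of $m_\lambda$ for every $j$, and this is possible only if $k=l=0$ in every $A_j$.
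\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
By Schur's lemma, the endomorphism attached to $v$ in Proposition \ref{prop:traces} is a scalar. Evaluating it on the highest weight vector, and applying Lemma \ref{lem:corner} $n-1$ times, we find that its trace is
\[
d_{\lambda_{v,0}}\,T_v\big([\Phi_{h_1}\cdots\Phi_{h_n}]\big)=d_{\lambda_{v,0}}\,(T_v\circ\mathcal J_v)\big([\Phi_{h_1}]\otimes\dots\otimes[\Phi_{h_n}]\big).
\]
The sum over $(\Phi_e)$ can now be done one edge at a time. By \eqref{eq:leading} and Lemma \ref{lem:edge}, the edge $e$ yields $P_e$. This proves \eqref{eq:general}, and Proposition \ref{prop:expansion} gives \eqref{eq:sum}.\qed

\section{Step 4 --- Reduction to an exchange matrix}

In Steps 4 to 7, all colours are minuscule.

\subsection{Weight bases}
Let $U$ be minuscule, with highest weight $\omega$ and unit highest weight vector $u_\omega$. For a weight $a$, set $u_a=\dot wu_\omega$, where $w$ is the shortest element such that $w\omega=a$. If $\alpha$ is simple and $a_\alpha=1$, then $s_\alpha w$ is longer than $w$, and is the shortest element for $a-\alpha$. Hence, for $\alpha$ simple,
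\begin{equation}\label{eq:basis}
Y_\alpha u_a=u_{a-\alpha}\ \text{ and }\ X_\alpha u_{a-\alpha}=u_a\ \text{ if }a_\alpha=1,\qquad
\dot s_\alpha u_a=\begin{cases}-u_{s_\alpha a}&\text{if }a_\alpha=-1,\\ \phantom{-}u_{s_\alpha a}&\text{otherwise.}\end{cases}
\end{equation}
Following a reduced word, we get $\dot w_0u_a=\pm u_{w_0a}$, with one minus sign for each $\alpha\in\Delta^+$ such that $a_\alpha=-1$. The analogous basis of $V$ is denoted by $(v_b)$.

If $\lambda$ and $\lambda+a$ are dominant, \eqref{eq:defp} shows that $P(\lambda,\lambda+a)$ multiplies $u_a$ by a product of factors $t/(t+1)$ with $t\geq1$. By Lemma \ref{lem:edge} and the injectivity of $[\,\cdot\,]$, the space $\Hom_G(M_\mu,M_\lambda\otimes U)$ is therefore a line if $\mu-\lambda$ is a weight of $U$, and zero otherwise. In particular, $I(\Lambda)=0$ unless $\Lambda$ is balanced. We call an intertwiner \emph{monic} if its leading coefficient is $u_{\mu-\lambda}$.

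\subsection{The exchange matrix}
On $U\otimes V$, set $n_\alpha=\frac12|\alpha|^2\,Y_\alpha\otimes X_\alpha$ and $n'_\alpha=\frac12|\alpha|^2\,X_\alpha\otimes Y_\alpha$. Consider the rational function of $x$
\begin{equation}\label{eq:Jx}
J(x)=\sum_{k\geq0}\ \sum_{\alpha_1,\dots,\alpha_k\in\Delta^+}\frac{(-1)^k\,n_{\alpha_k}\cdots n_{\alpha_1}}{\prod_{j=1}^k(x,\alpha_1+\dots+\alpha_j)},
\end{equation}
and define $J'(x)$ in the same way from the $n'_\alpha$. If $a$ and $a-\kappa$ are weights of $U$, they have the same length, so $c_{\lambda+a}-c_{\lambda+a-\kappa}=2(\lambda+\rho,\kappa)$. It follows that
\begin{equation}\label{eq:JJ}
\mathcal J_{\lambda+a}(u_a\otimes v_b)=J(\lambda+\rho)(u_a\otimes v_b).
\end{equation}

Let $x^{(1)}$ and $x^{(2)}$ multiply $u_a\otimes v_b$ by $(x,a)$ and $(x,b)$. Isolating the last factor $n_{\alpha_k}$ in \eqref{eq:Jx} gives
\begin{equation}\label{eq:eigen}
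\Big(x^{(1)}-\sum_{\alpha>0}n_\alpha\Big)J=Jx^{(1)}\qquad\text{and}\qquad\Big(x^{(2)}-\sum_{\alpha>0}n'_\alpha\Big)J'=J'x^{(2)}.
\end{equation}
The operator $J'$ is unitriangular, and its inverse satisfies $[J'^{-1},x^{(2)}]=J'^{-1}\sum_\alpha n'_\alpha$. Solving this recursively, we find
\begin{equation}\label{eq:Jinv}
J'(x)^{-1}=\sum_{k\geq0}\ \sum_{\alpha_1,\dots,\alpha_k\in\Delta^+}\frac{n'_{\alpha_1}\cdots n'_{\alpha_k}}{\prod_{j=1}^k(x,\alpha_1+\dots+\alpha_j)}.
\end{equation}

The \emph{exchange matrix} is $R(x)=J'(x)^{-1}J(x)$. We denote by $R_{ab}^{a'b'}(x)$ the coefficient of $u_{a'}\otimes v_{b'}$ in $R(x)(u_a\otimes v_b)$, and always assume that $a+b=a'+b'$. All the denominators above are positive on the open dominant chamber.

\begin{proposition}\label{prop:R}
For balanced $\Lambda$, the formula \eqref{eq:minuscule} holds with $\Pi_{ab}^{a'b'}\Theta_\gamma$ replaced by $R_{ab}^{a'b'}$.
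\end{proposition}

\begin{proof}
Each basis $\mathcal B_e$ has one element. The tensor $\Phi_e\otimes\Phi_e^*$ is unchanged if we replace $\Phi_e$ by the monic intertwiner, and $\Phi_e^*$ by the equivariant left inverse of the latter. By \eqref{eq:leading}, $\Phi_e^t$ is then $(-1)^{\mathsf n_e}$ times a monic intertwiner. After taking out these signs, all incoming intertwiners are monic.

Fix a crossing. As $\lambda_\cn$ varies, the compositions $\Psi_\cn$ of monic intertwiners form a basis of $\Hom_G(M_{\lambda_\ce},M_{\lambda_\cw}\otimes V\otimes U)$. The trace \eqref{eq:crossing} has become $d_{\lambda_\ce}$ times the coordinate of $\tau\Psi_\cs$ on $\Psi_\cn$. With $x=\lambda_\cw+\rho$, Lemma \ref{lem:corner} and \eqref{eq:JJ} give
\[
[\Psi_\cs]=J(x)(u_a\otimes v_b)\qquad\text{and}\qquad\tau^{-1}[\Psi_\cn]=J'(x)(u_{a'}\otimes v_{b'}).
\]
Since $J'(x)$ is invertible, this coordinate is $R_{ab}^{a'b'}(x)$.

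Finally, assign the factor $d_{\mu_e}^{-1}$ to the initial vertex of $e$. A crossing receives $(d_{\lambda_\cn}d_{\lambda_\ce})^{-1}$. A vertex of degree $2$ receives $d_{\mu_e}^{-1}$, which cancels its trace $d_{\mu_e}$.
\end{proof}

It remains to prove that the rational function
\[
\widetilde\Theta_{ab}^{a'b'}=R_{ab}^{a'b'}\big/\,\Pi_{ab}^{a'b'}
\]
is equal to $\Theta_{a-a'}$. We write $\phi(t)=1+1/t$.

\section{Step 5 --- Symmetry under the Weyl group}

The factor $\Pi$ was chosen so that the following holds. The operator $S$ in the proof is a normalisation of a generator of the dynamical Weyl group of \cite{TV,EVweyl}.

\begin{proposition}\label{prop:weyl}
For every $w\in W$, we have $\widetilde\Theta_{wa,wb}^{wa',wb'}(wx)=\widetilde\Theta_{ab}^{a'b'}(x)$.
\end{proposition}

\begin{proof}
We may assume that $w=s$ is the reflection in a simple root $\alpha$. Put $t=x_\alpha$ and $\pi_{ab}(x)=\prod_{\beta\in D^+(a,b)}(-\phi(x_\beta))$, and define
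\[
\psi_{ab}(x)=\frac{J(x)(u_a\otimes v_b)}{\pi_{ab}(x)},\qquad\psi'_{ab}(x)=\frac{J'(x)(u_a\otimes v_b)}{\pi_{ba}(x)}.
\]
Let $S$ act on $(U\otimes V)[\nu]$ as $(1-t\dot s)/(1-t)$ if $\nu_\alpha=0$, as $-\dot s$ if $\nu_\alpha=-1$, and as $\dot s$ otherwise. We claim that
\begin{equation}\label{eq:claim}
S\psi_{ab}(x)=\psi_{sa,sb}(sx).
\end{equation}

We first check that $S(x^{(1)}-n_\alpha)=((sx)^{(1)}-n_\alpha)S$. This is clear when $\nu_\alpha\neq0$, since $n_\alpha$ then vanishes on the weights $\nu$ and $s\nu$. It is also clear on $u_a\otimes v_b$ when $a_\alpha=b_\alpha=0$. There remain the planes spanned by $p=u_a\otimes v_b$ and $q=u_{sa}\otimes v_{sb}$ with $\alpha\in D(a,b)$. By \eqref{eq:basis}, we have $\dot sp=-q$, $\dot sq=-p$ and $(Y_\alpha\otimes X_\alpha)p=q$. After subtracting the scalar $(x,a-\alpha/2)=(sx,a-\alpha/2)$ and removing common factors, the identity reads
\[
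\begin{pmatrix}1&t\\t&1\end{pmatrix}\begin{pmatrix}t/2&0\\-1&-t/2\end{pmatrix}=\begin{pmatrix}-t/2&0\\-1&t/2\end{pmatrix}\begin{pmatrix}1&t\\t&1\end{pmatrix},
\]
which is true.

Conjugation by $\dot s$ permutes the $n_\beta$ with $\beta\neq\alpha$, so $S$ commutes with their sum. By \eqref{eq:eigen}, both sides of \eqref{eq:claim} are then eigenvectors of $(sx)^{(1)}-\sum_\beta n_\beta$ with eigenvalue $(x,a)$. For generic $x$ this operator has simple spectrum on each weight space, so the two sides are proportional.

To compare them, keep only the components whose weight in $U$ belongs to $a+\mathbb Z\alpha$. Since $\alpha$ is simple, this replaces $J(x)$ by $1-t^{-1}Y_\alpha\otimes X_\alpha$. The ratio $\pi_{ab}(x)/\pi_{sa,sb}(sx)$ equals $-\phi(t)$ if $\alpha\in D(a,b)$, equals $-1/\phi(-t)$ if $-\alpha\in D(a,b)$, and equals $1$ otherwise. In the first two cases, \eqref{eq:claim} reduces to the identities
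\[
S(p-q/t)=-\phi(t)\,q\qquad\text{and}\qquad Sq=-\phi(-t)^{-1}(p+q/t),
\]
which follow from the matrix of $S$. In the third case it reduces to $S(u_a\otimes v_b)=u_{sa}\otimes v_{sb}$, which follows from \eqref{eq:basis}. This proves the claim.

The definition of $S$ is symmetric in $U$ and $V$, so \eqref{eq:claim} also holds for $\psi'$. The coordinate $R_{ab}^{a'b'}\pi_{b'a'}/\pi_{ab}$ of $\psi_{ab}$ on $\psi'_{a'b'}$ is therefore invariant under the simultaneous action of $s$ on $x,a,b,a',b'$. Since $D(b',a')=-D(a',b')$, the function $\widetilde\Theta_{ab}^{a'b'}$ is the quotient of this coordinate by $\prod_{\beta\in D(b',a')}(-\phi(x_\beta))$, which is also invariant.
\end{proof}

\section{Step 6 --- Study of the sum over frames}

Fix $a,b,a',b'$, and let $\gamma=a-a'=b'-b$. Set
\[
N=\{\delta\in\Delta:\langle\gamma,\delta^\vee\rangle=2\}=D(a,b)\cap D(b',a'),\qquad\phi_N(x)=\prod_{\delta\in N}\phi(x_\delta).
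\]

\subsection{The geometry of frames}
Let $\beta\in N$. Then $a-\beta=s_\beta a$ and $a'+\beta=s_\beta a'$ are weights of $U$, and $b+\beta$ is a weight of $V$. For $\delta\in N$, the inequality $(a-\beta)_\delta\leq1$ gives $\langle\beta,\delta^\vee\rangle\geq0$.

If a root $\delta$ satisfies $\langle\gamma-\beta,\delta^\vee\rangle=2$, then $(a-\beta)_\delta=1$ and $a'_\delta=-1$. The inequalities $a_\delta\leq1$ and $(a'+\beta)_\delta\geq-1$ then force $\delta\perp\beta$. So the set $N$ attached to $\gamma-\beta$ is $N\cap\beta^\perp$.

\begin{lemma}\label{lem:frames}
Let $B$ be a frame of $\gamma$.
\begin{enumerate}
\item $N$ is the disjoint union of the sets $N_\beta$ for $\beta\in B$, and $N_{\beta\beta'}$ for $\{\beta,\beta'\}\subset B$.
\item $\theta_{\beta\beta'}=\theta_{\beta'\beta}$.
\item The denominators $x_\delta-x_\beta$ in the term $B$ of \eqref{eq:defTheta} are of the form $x_\alpha$, for pairwise non-proportional roots $\alpha$ orthogonal to $\gamma$.
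\end{enumerate}
\end{lemma}

\begin{proof}
(1) By orthogonality, $B\subset N$. For $\delta\in N$, the integers $\langle\beta,\delta^\vee\rangle$ with $\beta\in B$ are non-negative and have sum $2$, so $\delta$ lies in exactly one of the listed sets. Conversely, let $\delta\in N_\beta$ and $\kappa=\beta$, or let $\delta\in N_{\beta\beta'}$ and $\kappa=\beta+\beta'$. Then $a-\kappa$ and $a'+\kappa$ are weights of $U$, and $\kappa_\delta=2$. This forces $a_\delta=1$ and $a'_\delta=-1$, that is, $\delta\in N$.

(2) The involution $\delta\mapsto\bar\delta=-s_\beta s_{\beta'}\delta$ preserves $N_{\beta\beta'}$, and $\bar\delta^\vee=\beta^\vee+\beta'^\vee-\delta^\vee$. Hence $x_{\bar\delta}-x_\beta=-(x_\delta-x_{\beta'})$, and it suffices to show that $N_{\beta\beta'}$ has even cardinality. A fixed point would satisfy $2\delta=\langle\delta,\beta^\vee\rangle\beta+\langle\delta,\beta'^\vee\rangle\beta'$. Pairing with $\delta^\vee$ shows that the two coefficients have sum $4$. Each is at most $2$, because $\delta$ is a difference of weights of $U$. So $\delta=\beta+\beta'$, contradicting strong orthogonality.

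(3) For $\delta\in N_{\beta\beta'}$, we have $\delta^\vee-\beta^\vee=\alpha^\vee$ with $\alpha=s_\beta\delta$. This coroot pairs to $-1$ with $\beta$, to $1$ with $\beta'$, and to $0$ with the rest of $B$. So $\alpha\perp\gamma$. Moreover, once each pair in $B$ has been ordered, the line spanned by $\alpha$ determines the pair $(\beta,\beta')$, then $\alpha$, then $\delta$.
\end{proof}

\subsection{Poles and special values}
The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{proposition}\label{prop:Theta}
The function $\Theta_\gamma$ has the following properties.
\begin{enumerate}
\item[(a)] $\Theta_\gamma-\delta_{\gamma,0}$ has negative degree.
\item[(b)] $\phi_N\Theta_\gamma$ has no pole outside the hyperplanes $x_\beta=0$ with $\beta\in N$.
\item[(c)] For $\beta\in N$, the functions $\Theta_\gamma$ and $\Theta_{\gamma-\beta}$ have no pole along $x_\beta=0$, and agree on this hyperplane.
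\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each $\theta_\beta$ has degree $-1$, and each $\theta_{\beta\beta'}$ has degree $0$.

(b) By Lemma \ref{lem:frames}, the term $B$ of $\phi_N\Theta_\gamma$ is
\[
\prod_{\beta\in B}\frac{1+\prod_{\delta\in N_\beta}\phi(x_\delta)}{2x_\beta+1}\ \prod_{\{\beta,\beta'\}\subset B}\ \prod_{\delta\in N_{\beta\beta'}}\frac{x_\delta+1}{x_\delta-x_\beta}.
\]
The involution $\delta\mapsto-s_\beta\delta$ of $N_\beta$ fixes only $\beta$, and changes $x_\delta$ into $2x_\beta-x_\delta$. Since $\phi(t)\phi(-1-t)=1$ and $\phi(-\frac12)=-1$, the numerator above $2x_\beta+1$ vanishes where $2x_\beta+1=0$.

Along $x_\alpha=0$ with $\alpha\perp\gamma$, each term has at most a simple pole. The sum is invariant under $x\mapsto s_\alpha x$, because $s_\alpha$ permutes $N$ and the frames. Its pole therefore has even order, so there is none.

(c) The roots $\alpha$ of Lemma \ref{lem:frames}(3) are different from $\pm\beta$. For $\Theta_\gamma$ this is because they are orthogonal to $\gamma$. For $\Theta_{\gamma-\beta}$ it is because they lie in the span of $N\cap\beta^\perp$. We may thus restrict both sums to $H=\{x_\beta=0\}$ term by term. They factorise over the irreducible components of $\Delta$, so we assume that $\Delta$ is irreducible.

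\emph{Suppose that $\beta$ is long}, which includes the simply laced case. If a frame $B$ does not contain $\beta$, then $\beta$ belongs to some $N_{\beta'\beta''}$, and the term $B$ vanishes on $H$. If $\beta\in B$, then $\theta_\beta=\theta_{\beta\beta'}=1$ on $H$. A long root is strongly orthogonal to every root orthogonal to it, so $B\mapsto B\setminus\{\beta\}$ is a bijection from the frames of $\gamma$ containing $\beta$ onto the frames of $\gamma-\beta$. This proves (c) in this case.

If $\beta$ is short, the type is $B_n$ or $C_n$, because $F_4$ and $G_2$ have no non-zero minuscule weight. We use the standard coordinates $x=\sum x_i\eps_i$.

\emph{In type $C_n$}, the weights $a,a'$ are of the form $\pm\eps_i$. So $\gamma$ is a root, and its only frame is $\{\gamma\}$. If $\beta=\gamma$, then $\theta_\gamma=1$ on $H$. Otherwise, up to signs, $\gamma=2\eps_i$ and $\beta=\eps_i+\eps_j$. On $H$ we then have $\theta_\gamma=1/(2x_i+1)=1/(x_i-x_j+1)=\theta_{\gamma-\beta}$.

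\emph{In type $B_n$}, the coordinates of $a$ and $a'$ are $\pm\frac12$. After changes of signs, $\gamma=\sum_{j\in A}\eps_j$ for some set $A$, and $\beta=\eps_i$ with $i\in A$. The frames correspond to the partitions of $A$ into pairs and at most one singleton. For blocks $K$ and $L$, the definitions give
\[
\theta_{\{j\}}=\frac1{2x_j+1},\qquad\theta_{KL}=\prod_{k\in K,\,l\in L}\frac{x_l+x_k}{x_l-x_k},\qquad\text{and}\quad\theta_{\{i,j\}}=\theta_{\{j\}}\ \text{ on }H .
\]
On $H$, the factors of $\theta_{KL}$ with $k=i$ equal $1$, and so does $\theta_{\{i\}}$. Deleting $i$ from its block therefore does not change the value of a term. This operation produces each frame of $\gamma-\beta$ exactly once. It also produces partitions with two singletons, from the frames with blocks $\{i,j\}$ and $\{l\}$. On $H$, the term of such a frame is the product of $(x_l+x_j)/(x_l-x_j)$ and of a function symmetric in $j$ and $l$. It cancels with the term of the frame in which $j$ and $l$ are exchanged.
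\end{proof}

\section{Step 7 --- Identification and completion of the proof}

\subsection{The poles of the exchange matrix}
We show that $\widetilde\Theta$ has the same three properties as $\Theta_\gamma$.

\begin{proposition}\label{prop:tilde}
The function $\widetilde\Theta=\widetilde\Theta_{ab}^{a'b'}$ has the following properties.
\begin{enumerate}
\item[(a)] $\widetilde\Theta-\delta_{\gamma,0}$ has negative degree.
\item[(b)] $\phi_N\widetilde\Theta$ has no pole outside the hyperplanes $x_\beta=0$ with $\beta\in N$.
\item[(c)] For $\beta\in N$, the functions $\widetilde\Theta$ and $\widetilde\Theta_{a-\beta,b+\beta}^{a'b'}$ have no pole along $x_\beta=0$, and agree on this hyperplane.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Up to terms of negative degree, $R$ is the identity and $\Pi_{ab}^{a'b'}$ is a sign. This sign is $+1$ when $\gamma=0$.

For (b) and (c), we use the following observation. If $\alpha$ is simple, a sum of positive roots is proportional to $\alpha$ only when all its terms equal $\alpha$. A term of \eqref{eq:Jx} or \eqref{eq:Jinv} can thus have a pole along $x_\alpha=0$ only if $\alpha_1=\alpha$. Consequently, along $x_\alpha=0$,
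\begin{equation}\label{eq:regular}
\begin{gathered}
\text{the column $(a,b)$ of $J$ is regular unless $\alpha\in D(a,b)$,}\\
\text{the row $(a',b')$ of $J'^{-1}$ is regular unless $\alpha\in D(a',b')$.}
\end{gathered}
\end{equation}

(b) The possible poles of $\phi_N\widetilde\Theta$ are the hyperplanes $x_\alpha=\pm1$, and linear hyperplanes that miss the open dominant chamber. By Proposition \ref{prop:weyl}, we may move a hyperplane by any element of $W$, provided that we move $a,b,a',b'$ with it. A linear hyperplane that is not a wall meets an open chamber. It can be moved to meet the dominant one, so it is not a pole.

There remain the hyperplanes $x_\alpha=m$ with $m\in\{-1,0,1\}$. Suppose first that $\pm\alpha\notin N$. Replacing $\alpha$ by $-\alpha$ if necessary, we have $\alpha\notin D(a,b)\cup D(a',b')$, and we may assume that $\alpha$ is simple. Then $R_{ab}^{a'b'}$ is regular along $x_\alpha=m$, by \eqref{eq:regular} when $m=0$, and no factor of $\phi_N/\Pi_{ab}^{a'b'}$ involves $x_\alpha$.

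Suppose next that $\alpha\in N$ and $m\neq0$, and assume again that $\alpha$ is simple. Then $\alpha\in D^+(a,b)$ and $\alpha\notin D(a',b')$. The factor $\phi(x_\alpha)$ cancels in $\phi_N/\Pi_{ab}^{a'b'}$, and no other factor involves $x_\alpha$. Since $R$ has poles only along linear hyperplanes, (b) follows.

(c) We may assume that $\beta$ is simple. Let $H=\{x_\beta=0\}$. Collecting the terms of \eqref{eq:Jx} with $\alpha_1=\beta$, and using \eqref{eq:basis}, we get
\[
x_\beta\,J(x)(u_a\otimes v_b)=-J(x)(u_{a-\beta}\otimes v_{b+\beta})\quad\text{on }H.
\]
By \eqref{eq:regular}, the right-hand side and the row $(a',b')$ of $J'^{-1}$ are regular along $H$. Therefore $x_\beta R_{ab}^{a'b'}=-R_{a-\beta,b+\beta}^{a'b'}$ on $H$.

On the other hand, $D^+(a-\beta,b+\beta)=s_\beta\big(D^+(a,b)\setminus\{\beta\}\big)$, and $s_\beta$ fixes $H$ pointwise. So $x_\beta\Pi_{ab}^{a'b'}=-\Pi_{a-\beta,b+\beta}^{a'b'}$ on $H$, and this function has neither a pole nor a zero along $H$. Dividing the two identities gives (c).
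\end{proof}

\subsection{Proof of Theorem \ref{thm:minuscule}}
We prove that $\widetilde\Theta_{ab}^{a'b'}=\Theta_\gamma$ by induction on the cardinality of $N$. For each $\beta\in N$, the induction hypothesis applies to $(a-\beta,b+\beta,a',b')$, whose set is $N\cap\beta^\perp$. By the two properties (c), the difference $\widetilde\Theta_{ab}^{a'b'}-\Theta_\gamma$ vanishes on $x_\beta=0$, where $\phi_N$ has a simple pole. With the properties (b), this shows that $\phi_N(\widetilde\Theta_{ab}^{a'b'}-\Theta_\gamma)$ has no pole, hence is a polynomial. By the properties (a) it has negative degree, so it is zero. The argument includes the initial case $N=\emptyset$.

Thus $R_{ab}^{a'b'}=\Pi_{ab}^{a'b'}\Theta_\gamma$ as rational functions. At $x=\lambda_\cw+\rho$, the denominators on the right are of three kinds. The numbers $x_\alpha$ with $\alpha\in\Delta$ are non-zero because $\lambda_\cw+\rho$ is regular. The numbers $x_\delta+1=(\lambda_\cs+\rho)_\delta$ with $\delta\in N$ are non-zero because $\lambda_\cs+\rho$ is regular. The numbers $2x_\beta+1$ are odd integers. Proposition \ref{prop:R} now yields \eqref{eq:minuscule}.\qed

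\section{Afterthoughts}

In this section we consider loop configurations coloured by one irreducible representation $V$, unless stated otherwise. We call $\Lambda$ balanced if $\Hom_G(M_{\mu_e},M_{\lambda_e}\otimes V)\neq0$ for every edge. At a crossing we write $d_\cn$ for $d_{\lambda_\cn}$, $c_\cn$ for $c_{\lambda_\cn}$, and so on.

\subsection{When the local weights are scalars}
Suppose that all weight spaces of $V$ are lines. By the injectivity of $[\,\cdot\,]$, the spaces $\Hom_G(M_\mu,M_\lambda\otimes V)$ have dimension at most $1$. Choose an isometry $\Phi_{\lambda\mu}$ in each non-zero one. Comparing Hilbert--Schmidt norms, we find
\[
\Phi_{\lambda\mu}^t=\eta_{\lambda\mu}\sqrt{d_\mu/d_\lambda}\ \Phi_{\mu^*\lambda^*},\qquad|\eta_{\lambda\mu}|=1.
\]
At a crossing, let $r$ be the scalar $\Psi_\cn^*\tau\Psi_\cs$, where both $\Psi_\cn$ and $\Psi_\cs$ are built from these isometries. In Proposition \ref{prop:traces}, the factor $d_{\mu_e}^{-1}$, multiplied by $\sqrt{d_{\mu_e}/d_{\lambda_e}}$ if $e$ is twisted, splits between the two halves of $e$. Each half receives the inverse square root of the dimension on its right. Hence, for balanced $\Lambda$,
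\begin{equation}\label{eq:isometric}
I(\Lambda)=\sigma(\Lambda)\prod_{e\text{ twisted}}\eta_{\lambda_e\mu_e}\prod_{\text{crossings}}\frac r{\sqrt{d_\cn d_\cs}}.
\end{equation}

\begin{proposition}\label{prop:scalar}
For an irreducible representation $V$, the following are equivalent.
\begin{enumerate}
\item There is a complex-valued function $\mathsf w$ such that $I(\Lambda)=\prod_{\text{crossings}}\mathsf w(\lambda_\cn,\lambda_\cw,\lambda_\cs,\lambda_\ce)$ for every balanced $\Lambda$, whenever the surface is oriented and every loop has a crossing.
\item All weight spaces of $V$ have dimension $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:isometric}, (2) implies (1). Assume (1), and let $a$ be a weight of multiplicity $m\geq1$. On the sphere, take a circle with $k\geq1$ small curls on its right side. Give the face on its left the weight $\lambda=2j\rho$, the face on its right $\lambda+a$, and the inside of each curl $\lambda+2a$. Let $j\to\infty$.

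All denominators in \eqref{eq:defJ} and \eqref{eq:defp} tend to infinity. So each $\mathcal J_v$ tends to the identity, and each $P_e$ tends to the projection onto $V[a]$. In particular the configuration is balanced for large $j$, by Lemma \ref{lem:edge}. The ratios of the dimensions involved tend to $1$, and there are $k$ vertices and $2k$ edges. Theorem \ref{thm:general} gives $d_\lambda^kI(\Lambda)\to m$.

By (1), this says that $\big(d_\lambda\,\mathsf w(\lambda+a,\lambda,\lambda+a,\lambda+2a)\big)^k\to m$. Taking $k=1$ and $k=2$, we obtain $m^2=m$.
\end{proof}

For simple groups, the representations satisfying (2) are classified in \cite{Howe}. They are the minuscule ones, the defining representation of $\mathrm{SO}(2n+1)$, the symmetric powers of $\C^N$ and their duals, and one more representation for each of $G_2$ and $\mathrm{Sp}(3)$. For the last three cases, Theorem \ref{thm:general} gives the scalar weights as explicit finite sums, but we do not reduce them to a closed form. We do so now for $\mathrm{SO}(2n+1)$.

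\subsection{The odd orthogonal groups}
The integral $I(\Lambda)$ does not depend on the inner product, and in this subsection we compute Casimir numbers with $(\eps_i,\eps_j)=\delta_{ij}$. For $V=\C^{2n+1}$, the classical tensor product rule says that $\Lambda$ is balanced when, for each edge, either $\mu_e-\lambda_e=\pm\eps_i$, or $\mu_e=\lambda_e$ and the last coordinate of this weight is non-zero. The weights below are essentially those of Nazarov's orthogonal form for the Brauer algebra \cite{Nazarov}. We derive them here in order to control the signs.

\begin{proposition}\label{prop:odd}
Let $G=\mathrm{SO}(2n+1)$ and $V=\C^{2n+1}$. Let $\Lambda$ be balanced, and let $\mathsf t$ be the number of twisted edges with $\lambda_e=\mu_e$. Then $I(\Lambda)=(-1)^{n\mathsf t}\prod_{\text{crossings}}r/\sqrt{d_\cn d_\cs}$, where
\[
r=\begin{cases}
\sqrt{1-4\,(c_\cw+c_\ce-2c_\cs)^{-2}}&\text{if }\lambda_\cn\neq\lambda_\cs\text{ and }\lambda_\cw\neq\lambda_\ce,\\[2mm]
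\displaystyle1-\sum_{\mu=\lambda\pm\eps_i\text{ dominant}}\frac{2d_\mu}{d_\lambda(c_\mu-c_\lambda)}&\text{if the four labels equal }\lambda,\\[5mm]
\displaystyle2\,\frac{\delta_{\lambda_\cn\lambda_\cs}-\delta_{\lambda_\cw\lambda_\ce}\sqrt{d_\cn d_\cs}/d_\cw}{c_\cw+c_\ce-c_\cn-c_\cs}&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Choose unit weight vectors $v_a$ such that $\bar v_a=v_{-a}$, and require $[\Phi_{\lambda\mu}]$ to be a positive multiple of $v_{\mu-\lambda}$. Step 2 is valid for any lift $\dot w_0$ with $\dot w_0^4=1$, the signs being defined by $\dot w_0^2m_\lambda=\sigma_\lambda m_\lambda$. We take $\dot w_0=\mathrm{diag}(1,-1,\dots,1,-1,(-1)^n)$, for the usual block-diagonal torus. It has square $1$, sends $v_a$ to $v_{-a}$ for $a\neq0$, and multiplies $v_0$ by $(-1)^n$. By \eqref{eq:leading}, the prefactor in \eqref{eq:isometric} is $(-1)^{n\mathsf t}$.

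Let $\zeta=\sum_av_a\otimes v_{-a}$ be the invariant tensor, and let $K=\zeta\zeta^*$. When $\lambda_\cw=\lambda_\ce$, the scalar $\zeta^*\Psi_\cs$ equals $\sqrt{d_\cs/d_\cw}$. Indeed, \eqref{eq:leading} gives $\Phi_{\lambda\mu}^\dagger=\sqrt{d_\mu/d_\lambda}\,\Phi_{\mu\lambda}$ under the identification $V^*=V$, and $\zeta^*\Phi_{\lambda\mu}\Phi_{\lambda\mu}^\dagger$ has trace $d_\mu$.

The Casimir operator of $V\otimes V$ is $2c_{\eps_1}+2(\tau-K)$, as one checks on the three irreducible summands. Number the factors of $M_{\lambda_\cw}\otimes V\otimes V$ as $0,1,2$. The Casimir operators of the various partial products satisfy $C_{012}+C_0-C_{01}-C_{02}=2(\tau-K)$. Placing this identity between $\Psi_\cn^*\tau$ and $\Psi_\cs$, and using $\tau K=K$, we find
\[
(c_\cw+c_\ce-c_\cn-c_\cs)\,r=2\,\Psi_\cn^*(1-K)\Psi_\cs=2\big(\delta_{\lambda_\cn\lambda_\cs}-\delta_{\lambda_\cw\lambda_\ce}\sqrt{d_\cn d_\cs}/d_\cw\big).
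\]
This gives the third case, provided that the coefficient of $r$ is not zero. If exactly one Kronecker symbol equals $1$, this holds because the right-hand side is not zero. If both equal $1$, it holds because $c_{\lambda+\eps_i}>c_\lambda$ for dominant $\lambda$.

In the second case, the relation $\zeta^*\tau=\zeta^*$ gives $\sum_{\lambda_\cn}\sqrt{d_\cn/d_\lambda}\ r=1$, and the terms with $\lambda_\cn\neq\lambda$ are known from the third case.

In the first case, $\lambda_\ce-\lambda_\cw$ is a sum $a+b$ of two weights in only one way up to order. So $\tau$ is represented by a unitary self-adjoint $2\times2$ matrix, whose diagonal is given by the third case. It remains to see that $r>0$. By self-adjointness we may assume that $a=\lambda_\cs-\lambda_\cw$ is higher than $b$. By Lemma \ref{lem:corner}, $[\Psi_\cn]$ is a positive multiple of $v_b\otimes v_a$, and $[\Psi_\cs]$ has a positive coefficient on $v_a\otimes v_b$. Comparing the coefficients of $v_a\otimes v_b$ in $\tau\Psi_\cn=\bar r\,\Psi_\cs+r'\Psi_\cn$ gives $r>0$.
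\end{proof}

\subsection{The unitary group}
Let $G=\mathrm U(N)$ and $V=\C^N$, on an oriented surface. Let $a=\eps_i$, $b=\eps_j$ and $x=\lambda_\cw+\rho$. If $i=j$, then $\Pi\Theta=1$. If $i\neq j$ and $\lambda_\cn=\lambda_\cs$, then $\gamma=\eps_i-\eps_j$ and $\Pi\Theta=1/(x_j-x_i)$. These values are the cosines of \cite{Levy}. If $\lambda_\cn\neq\lambda_\cs$, then $\gamma=0$, and $\Pi\Theta$ equals $1-(x_i-x_j)^{-2}$ for $i<j$ and $1$ for $i>j$.

Passing from monic intertwiners to isometries multiplies these weights by positive numbers, equal to $1$ when $\lambda_\cn=\lambda_\cs$. Since $\tau$ is unitary, the weight for $\lambda_\cn\neq\lambda_\cs$ becomes the corresponding sine. The formula \eqref{eq:isometric} is then the main theorem of \cite{Levy}.

For a crossing of two arbitrary exterior powers of $\C^N$, we have $\gamma=\sum_{p=1}^k(\eps_{i_p}-\eps_{j_p})$ with $2k$ distinct indices. The frames correspond to the permutations of $k$ objects. Writing $y_p=x_{i_p}$ and $z_p=x_{j_p}$, the sum \eqref{eq:defTheta} is the expansion of
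\[
\Theta_\gamma=\frac{\prod_{p,q}(y_p-z_q)}{\prod_{p<q}(y_q-y_p)(z_p-z_q)}\ \det\left[\frac1{(y_p-z_q)(y_p-z_q+1)}\right]_{p,q=1}^k .
\]
Thus the cosine of \cite{Levy} is, up to the factor $\Pi$, the case $k=1$ of the rational Izergin--Korepin determinant \cite{Izergin}.

\end{document}
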